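\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Smoothness, non-negative curvature and the Kervaire spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Kervaire sphere is a Seifert circle bundle over a non-negatively curved orbifold, and hence carries metrics of almost non-negative curvature with a uniform upper curvature bound. We determine exactly how smooth an invariant metric of non-negative curvature on these orbifolds can be. In particular, for every $k$ there is a closed cohomogeneity one orbifold which has such a metric of class $C^k$, but none of class $C^\infty$.
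\end{abstract}

\maketitle

\section*{Introduction}

A cohomogeneity one metric is given by finitely many functions along a geodesic normal to the orbits. At a singular orbit these functions must satisfy smoothness conditions, which were made explicit by Verdiani and Ziller \cite{VZ} and which can involve derivatives of arbitrarily high order. Curvature involves only two derivatives, so one might expect the higher conditions to be irrelevant for the existence of metrics with $\sec\ge0$. We will see that they can decide the question.

The main test case for non-negative curvature in cohomogeneity one is given by the Brieskorn varieties
$$M_d=\{(z_0,z)\in\C\oplus\C^n \mid z_0^d+z_1^2+\dots+z_n^2=0,\ |z_0|^2+|z|^2=1\},$$
on which $\SO(2)\times\SO(n)$ acts by $(e^{i\theta},A)(z_0,z)=(e^{2i\theta}z_0,e^{id\theta}Az)$. For $n$ odd and $d\equiv\pm3 \bmod 8$, $M_d$ is the Kervaire sphere of dimension $2n-1$ \cite{Br}. It is exotic, for instance, when $2n-1\equiv1\bmod 8$. The singular orbits have codimension $2$ and $n-1$. Grove and Ziller \cite{GZ} constructed invariant metrics with $\sec\ge0$ whenever both codimensions are two. Grove, Verdiani, Wilking and Ziller \cite{GVWZ} proved that $M_d$ has no such metric if $n\ge4$ and $d\ge3$.

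We show that this obstruction disappears when one divides by the circle $\SO(2)$. Let $\Orb_d$ be the orbifold with underlying space $\CP^{n-1}$ and with local group $\Z_d$ along the quadric $Q=\{z_1^2+\dots+z_n^2=0\}$. The group $\SO(n)$ acts on it with cohomogeneity one. The quotient $M_d/\SO(2)$ is $\Orb_d$ if $d$ is odd, and a two-fold cover of $\Orb_d$ if $d$ is even.

\begin{main}\label{A}
Let $n\ge5$, and consider $\SO(n)$ invariant orbifold metrics on $\Orb_d$ with non-negative sectional curvature.
\begin{itemize}
\item[(a)] If $d=1$ or $d$ is even, there is one of class $C^\infty$.
\item[(b)] If $d\ge5$ is odd, there is one of class $C^{d-1,1}$, but none of class $C^d$.
\item[(c)] If $d=3$, there is none of class $C^2$.
\end{itemize}
\end{main}

The existence statements hold for all $n\ge3$. The cases $d=1,2$ come from symmetric spaces. I know of no earlier example in which the existence of an invariant non-negatively curved metric depends on the order of differentiability beyond $C^2$. For the Kervaire spheres themselves we obtain:

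\begin{main}\label{B}
For $n\ge3$ and $d\ge4$ there is a constant $\Lambda$ such that, for every $\epsilon>0$, the manifold $M_d$ has a smooth $\SO(2)\times\SO(n)$ invariant metric with
$$-\epsilon\le\sec\le\Lambda,\qquad \diam\le1 .$$
In particular, every Kervaire sphere admits such metrics.
\end{main}

Schwachh\"ofer and Tuschmann \cite{STu} showed that every closed cohomogeneity one manifold has almost non-negative curvature. Their metrics collapse to an interval, and the curvature is not bounded from above. In Theorem \ref{B} only a circle collapses, the curvature stays bounded, and by \cite{GVWZ} one cannot take $\epsilon=0$ when $n\ge4$.

Two questions are not settled here. We do not decide whether the exotic Kervaire spheres have non-invariant metrics with $\sec\ge0$. We also have no example as in Theorem \ref{A}(b) which is a manifold.

\smallskip

The gluing method of \cite{Ch,GZ} requires each of the two disc bundles to have a normal homogeneous collar. This is very restrictive in higher codimension \cite{STa}, and for the disc bundle of $T\Sph^{n-1}$ which occurs here it is ruled out by an inequality in \cite{GVWZ}. Our metrics have no such collar. The deviation $\delta$ from a Grove--Ziller metric is positive on every principal orbit. It decays exponentially along a long neck, and then vanishes like $t^d$ at the quadric. The profile of the collapsing circle is the one from \cite{GZ}, and we control all $2$-planes at once by Thorpe's method \cite{Th}. The non-existence statements adapt the arguments of \cite{GVWZ}. A remark at the end of Section 2 of that paper already contains the parity argument which we use.

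\smallskip

Section 1 describes the metrics and their smoothness conditions, and in Section 2 we compute their curvature. The construction is carried out in Section 3, and the obstructions are derived in Section 4. Theorem \ref{B} is proved in Section 5.

\section{Preliminaries}

Let $G=\SO(n)$, $n\ge3$. Every $G$ orbit in $\CP^{n-1}$ contains exactly one point $[e_1+i\sigma e_2]$ with $0\le\sigma\le1$. The orbit $\sigma=1$ is the quadric $Q$, with isotropy group $K_-=\SO(2)\times\SO(n-2)$. The orbit $\sigma=0$ is $\RP^{n-1}$, with isotropy group $K_+\simeq\operatorname{O}(n-1)$. The principal isotropy group is $H=\{\pm I_2\}\times\SO(n-2)$.

We also write $e_1,\dots,e_n$ for the columns of an element of $G$. For $3\le i,j\le n$ consider the left invariant forms
$$\alpha_i=\langle de_1,e_i\rangle,\quad \beta_i=\langle de_2,e_i\rangle,\quad \zeta=\langle de_1,e_2\rangle,\quad \omega_{ij}=\langle de_j,e_i\rangle .$$
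Summing over repeated indices, they satisfy
\begin{equation}\label{MC}
\begin{aligned}
d\alpha_i&=\zeta\wedge\beta_i-\omega_{ij}\wedge\alpha_j, & d\zeta&=-\alpha_i\wedge\beta_i,\\
d\beta_i&=-\zeta\wedge\alpha_i-\omega_{ij}\wedge\beta_j, & d\omega_{ij}&=-\omega_{ik}\wedge\omega_{kj}+\alpha_i\wedge\alpha_j+\beta_i\wedge\beta_j .
\end{aligned}
\end{equation}
Let $E_i,F_i,Z\in\mathfrak{so}(n)$ be the vectors in $\mathfrak h^\perp$ dual to $\alpha_i,\beta_i,\zeta$, and let $\fm$ be the span of the $E_i$ and $F_i$. On the regular part $(0,L)\times G/H$ we study the metrics
\begin{equation}\label{metric}
g=dt^2+c(t)^2\zeta^2+\sum\alpha_i^2+h(t)^2\sum\beta_i^2,
\end{equation}
where $t=0$ corresponds to $Q$ and $t=L$ to $\RP^{n-1}$. Throughout the paper we set
$$p=c^2,\qquad \delta=1-h^2,\qquad a=2/d .$$

We need explicit orbifold charts. Choose a local section $x\mapsto(e_1^0,\dots,e_n^0)$ of $G\to Q$ and let $v=e_1^0+ie_2^0$. A neighborhood of $Q$ is parameterized by $[v(x)+y\,\bar v(x)]$ with $y\in\C$ small, and the orbifold chart is $(x,w)$ with $w^d=y$. If $e_1+ie_2=e^{-i\vartheta}v$, the point $[e_1+i\sigma e_2]$ has $y=\frac{1-\sigma}{1+\sigma}e^{2i\vartheta}$. We choose the diffeomorphism $t\mapsto\sigma$ such that $t^d=\frac{1-\sigma}{1+\sigma}$ near $t=0$ and $\sigma=L-t$ near $t=L$. Then
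$$w=t\,e^{ia\vartheta}.$$
In particular, $\exp(\vartheta Z)$ rotates the normal plane of $Q$ in the chart by the angle $a\vartheta$.

The next lemma is the orbifold version of the conditions in \cite[Section 3]{VZ}, see also \cite{BH}. We prove it directly, since we need to keep track of finite differentiability.

\begin{lemma}\label{smooth}
Let $c,h$ be smooth and positive on $(0,L)$, and assume:
\begin{itemize}
\item[(i)] Near $t=L$ we have $c=1$, and $h$ is a smooth odd function of $L-t$ with $h'(L)=-1$.
\item[(ii)] Near $t=0$ the function $c$ is smooth and odd with $c'(0)=a$, and $\delta=t^du(t)$ with $u$ smooth.
\end{itemize}
Then $g$ extends to a metric of class $C^{d-1,1}$ on $\Orb_d$. It is of class $C^\infty$ if $d$ is even and $u$ is an even function.
\end{lemma}

\begin{proof}
The map $(e_1,\sigma e_2)\mapsto[e_1+i\sigma e_2]$ is a two-fold cover of $\CP^{n-1}\setminus Q$ by the open unit disc bundle of $T\Sph^{n-1}$. Near the zero section, $g$ is the connection metric over the round sphere with fiber metric $dt^2+h^2g_{\Sph^{n-2}}$. It is smooth by (i).

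Near $Q$, let $\zeta_0$ and $\xi_j$ be the pullbacks of $\zeta$ and $\alpha_j+i\beta_j$ by the local section. Then $\zeta=d\vartheta+\zeta_0$ and $\alpha_j+i\beta_j=e^{-i\vartheta}\xi_j$. The smooth form $Dw=dw+iaw\zeta_0$ equals $e^{ia\vartheta}(dt+iat\zeta)$. Since $t^de^{-2i\vartheta}=\bar w^d$, we get
$$g=|Dw|^2+\frac{c^2-a^2t^2}{a^2t^4}\big(\operatorname{Im}\bar wDw\big)^2+\Big(1-\frac{t^du}{2}\Big)\sum|\xi_j|^2+\frac u2\operatorname{Re}\Big(\bar w^d\sum\xi_j^2\Big)$$
with $t=|w|$. The first two terms are smooth by (ii). For $j\le d$, the derivatives of order $j$ of $|w|^du(|w|)$ and $\bar w^du(|w|)$ are $O(|w|^{d-j})$, so these functions are of class $C^{d-1,1}$. They are smooth if $d$ and $u$ are even.
\end{proof}

\section{Curvature}

Fix two tangent vectors $X,Y$ at a regular point. For $1$-forms $\phi,\psi$ we write $[\phi\,\psi]=(\phi\wedge\psi)(X,Y)$.

\begin{proposition}\label{curv}
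For the metric \eqref{metric}, with $c,h$ of class $C^2$, we have
\begin{align*}
\langle R(X,Y)Y,X\rangle={}&\sum_{i<j}q_1\big([\alpha_i\alpha_j],[\beta_i\beta_j]\big)+q_2\Big(\sum_i[\alpha_i\beta_i],[\zeta\,dt]\Big)\\
&+\sum_iq_3\big([\alpha_i\zeta],[\beta_i\,dt]\big)+q_4\sum_i[\beta_i\zeta]^2 .
\end{align*}
Here $q_4=\frac14(p+\delta)^2-\delta+\frac14p'\delta'$, and the quadratic forms $q_1,q_2,q_3$ have matrices
$$q_1=\begin{pmatrix}1&m\\ m&h^2(1-h'^2)\end{pmatrix},\qquad
q_2=\begin{pmatrix}1-\frac{3p}4-\frac\delta2+\frac{\delta^2}{4p}&r\\ r&-cc''\end{pmatrix},$$
$$q_3=\begin{pmatrix}\delta+\frac{(p-\delta)^2}{4h^2}&s\\ s&-hh''\end{pmatrix},$$
with
$$m=1-\frac{\delta(p+\delta)}{2p},\quad r=-\frac{(3p+\delta)c'}{2c}+\frac{(1-p)\delta'}{2h^2},\quad s=\frac{\delta c'}c-\frac{(4-3\delta-p)\delta'}{4h^2}.$$
\end{proposition}

\begin{proof}
We use the orthonormal coframe $\theta^{E_i}=\alpha_i$, $\theta^{F_i}=h\beta_i$, $\theta^Z=c\zeta$, $\theta^T=dt$. Set
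$$A=\frac{p+\delta-2}{2h},\qquad B=\frac{p+\delta}{2c},\qquad C=\frac{\delta-p}{2hc}.$$
Then $Bc-Ah=1$, $A+Cc=-h$ and $B-Ch=c$. By \eqref{MC}, these relations say that the equations $d\theta^\mu=-\omega^\mu_\nu\wedge\theta^\nu$ are solved by
$$\omega^{E_i}_{E_j}=\omega^{F_i}_{F_j}=\omega_{ij},\quad \omega^{E_i}_{F_i}=A\zeta,\quad \omega^{E_i}_Z=B\beta_i,\quad \omega^{F_i}_Z=C\alpha_i,\quad \omega^{F_i}_T=h'\beta_i,\quad \omega^Z_T=c'\zeta,$$
the remaining entries being zero or given by skew symmetry. With $\Omega=\sum\alpha_i\wedge\beta_i$, the curvature forms $\Theta=d\omega+\omega\wedge\omega$ are
\begin{align*}
\Theta^{E_i}_{E_j}&=\alpha_i\wedge\alpha_j+(1-B^2)\,\beta_i\wedge\beta_j,\\
\Theta^{F_i}_{F_j}&=(1-C^2)\,\alpha_i\wedge\alpha_j+(1-h'^2)\,\beta_i\wedge\beta_j,\\
\Theta^{E_i}_{F_j}&=\delta_{ij}(A'dt\wedge\zeta-A\Omega)+BC\,\alpha_j\wedge\beta_i,\\
\Theta^{E_i}_Z&=B'dt\wedge\beta_i+(B-AC)\,\alpha_i\wedge\zeta,\\
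\Theta^{F_i}_Z&=C'dt\wedge\alpha_i+(AB-C-h'c')\,\beta_i\wedge\zeta,\\
\Theta^{E_i}_T&=(Bc'-Ah')\,\beta_i\wedge\zeta,\\
\Theta^{F_i}_T&=-h''\beta_i\wedge dt+(h'+Cc')\,\alpha_i\wedge\zeta,\\
\Theta^Z_T&=-c''\zeta\wedge dt-(c'+Ch')\,\Omega .
\end{align*}
We substitute these into $\langle R(X,Y)Y,X\rangle=\sum_{\mu<\nu}\Theta^\mu_\nu(X,Y)[\theta^\mu\theta^\nu]$. The pair symmetry of $R$ takes the form $h^2(1-C^2)=1-B^2$ and
\begin{align*}
r_1&:=Bc'-Ah'=-hcC',\\
r_2&:=h(h'+Cc')=-cB',\\
r_3&:=-c(c'+Ch')=-hA'.
\end{align*}
The terms containing $dt$ exactly once therefore add up to
$$2r_1\sum[\alpha_i\,dt][\beta_i\zeta]+2r_2\sum[\alpha_i\zeta][\beta_i\,dt]+2r_3\,\Omega(X,Y)[\zeta\,dt].$$
Two of the sums which occur can be eliminated by the Pl\"ucker relations
\begin{align*}
\sum_i[\alpha_i\,dt][\beta_i\zeta]&=\sum_i[\alpha_i\zeta][\beta_i\,dt]-\Omega(X,Y)[\zeta\,dt],\\
\sum_{i,j}[\alpha_i\beta_j][\alpha_j\beta_i]&=\Omega(X,Y)^2-2\sum_{i<j}[\alpha_i\alpha_j][\beta_i\beta_j].
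\end{align*}
The result has the claimed form, with $m=1-B(B+hC)$, $r=r_3-r_1$ and $s=r_1+r_2$. The upper left entries of $q_2$ and $q_3$ are $h(BC-A)$ and $c(B-AC)$, and $q_4=hc(AB-C-h'c')$. Inserting the values of $A,B,C$ and $hh'=-\delta'/2$ gives the formulas.
\end{proof}

We will use the two identities
\begin{equation}\label{q1}
\det q_1=\frac{\delta^2}p\Big(1-\frac{(p+\delta)^2}{4p}\Big)-\frac{\delta'^2}4,\qquad q_1(1,-1)=\frac{\delta^2}p-\frac{\delta'^2}4 .
\end{equation}

\begin{remark}\label{sym}
For $c=\sin t$ and $h=\cos t$ one obtains the symmetric metric on the quadric in $\CP^n$, which is a two-fold cover of $\Orb_2$. Here $\det q_1=\det q_2=\det q_3=q_4=0$. Together with the Fubini--Study metric, this takes care of $d\le2$ in Theorem \ref{A}.
\end{remark}

\section{Construction of the metrics}

In this Section $d\ge4$, so that $a\le\frac12$. We construct functions $c$ and $h$ as in Lemma \ref{smooth} for which $q_1,\dots,q_4$ are all non-negative.

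\subsection{The function $c$}
Let $f_0$ be the odd function with $f_0'(t)=\exp\big(1-\frac1{1-t^2}\big)$ for $|t|<1$ and $f_0'(t)=0$ otherwise. Then $-f_0''\ge2tf_0'^2$ for $t\ge0$. With $b=f_0(1)$ and $t_1=\frac2{ab}$, define
$$f(t)=\frac2b\,f_0(t/t_1),\qquad c=\frac f{\sqrt{1+\frac34f^2}},\qquad k=1-\tfrac34c^2=\frac1{1+\frac34f^2}.$$
The function $c$ is smooth and odd, $c'(0)=a$, and $c=1$ for $t\ge t_1$. Moreover $\frac14\le k\le1$ and
$$c'=k^{3/2}f',\qquad -kc''=\tfrac94cc'^2-k^{5/2}f''.$$
Hence $c$ is concave for $t\ge0$, and on $[0,t_1]$ we have
\begin{equation}\label{cbounds}
t/t_1\le c\le at,\qquad 0\le c'\le\tfrac12,\qquad 1-p\le2t_1c'.
\end{equation}
Since $-f''$ is at least a positive multiple of $tf'^2$, and $t\ge c$, $f'\ge c'$, there is a constant $\kappa>0$ with
\begin{equation}\label{slack}
-kc''\ge(\tfrac94+\kappa)\,cc'^2 .
\end{equation}

\subsection{The function $h$}
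We define $h=\sqrt{1-\delta}$ by the differential equation
\begin{equation}\label{ode}
\delta'=\frac{2\delta}c\,\Gamma,\qquad \Gamma=\Gamma(c,\delta)=h\Big(1-\frac{ph^2}4\Big).
\end{equation}
For $\delta=t^du$ this becomes
$$u'=u\,\Psi(t,u),\qquad \Psi(t,u)=\frac{2\,\Gamma(c(t),t^du)}{c(t)}-\frac dt .$$
Since $\Gamma(0,0)=1$ and $c'(0)=2/d$, the function $\Psi$ is smooth for $|t|\le t_1$ and $|u|$ small. It is odd in $t$ if $d$ is even. Let $u$ be the solution with $u(0)=\eta$, where $\eta>0$ is small. It exists on $[0,t_1]$, it satisfies $0<u=O(\eta)$, and it is even if $d$ is. Here and below, $O(\cdot)$ is uniform on $(0,t_1]$ with constants independent of $\eta$. From $d\ge4$ and \eqref{cbounds} we get
\begin{equation}\label{small}
0<\delta=O(\eta p^2),\qquad 0<\delta'\le2\delta/c\qquad\text{on }(0,t_1].
\end{equation}
For $t\ge t_1$ we have $c=1$, and \eqref{ode} reads
\begin{equation}\label{neck}
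h'=-(1-h^2)(1-h^2/4).
\end{equation}
As $h(t_1)<1$, the solution reaches $0$ at a finite time $L$. It is odd in $L-t$, and $h'(L)=-1$. Thus the hypotheses of Lemma \ref{smooth} are satisfied.

\begin{proposition}\label{exist}
If $\eta$ is sufficiently small, then $q_1,\dots,q_4$ are non-negative on $(0,L)$.
\end{proposition}

\begin{proof}
\emph{The interval $[t_1,L)$.} Here $p=1$. Write $y=h^2$, so that $1-\frac14(1+\delta)^2=y(1-\frac y4)$. By \eqref{q1} and \eqref{ode},
$$\det q_1=\delta^2y\big(1-\tfrac y4\big)-\delta^2y\big(1-\tfrac y4\big)^2\ge0 .$$
We also have $q_2=\operatorname{diag}(y^2/4,0)$ and $q_4=y^2/4$.

For $q_3$, the upper left entry is $1-\frac34y>0$, and $s=\frac32hh'$. With $\ell=(1-y)(1-\frac y4)$, equation \eqref{neck} gives $h'=-\ell$ and $-hh''=y\ell\,(\frac52-y)$. Therefore
$$\det q_3=y\ell\Big(\big(\tfrac52-y\big)\big(1-\tfrac34y\big)-\tfrac94\ell\Big)=\frac{y\ell}{16}\,(4-y+3y^2)\ge0 .$$

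\emph{The interval $(0,t_1]$.} We treat the four terms in turn, using \eqref{cbounds} and \eqref{small}.

By \eqref{q1}, $\det q_1=\frac{\delta^2}p\big(1-\frac{(p+\delta)^2}{4p}-\Gamma^2\big)$. Now $\frac{(p+\delta)^2}{4p}=\frac p4(1+O(\eta))$, while
$$\Gamma^2\le(1-ph^2/4)^2\le1-\tfrac7{16}ph^2=1-\tfrac7{16}\,p\,(1+O(\eta)).$$
Hence $\det q_1\ge0$.

The upper left entry of $q_2$ is at least $k-\frac\delta2\ge k(1-2\delta)>0$. By \eqref{slack}, the product of the diagonal entries is therefore at least $(\frac94+\kappa)(1-2\delta)\,pc'^2$. On the other hand
$$|r|\le\tfrac32cc'+\frac{\delta c'}{2c}+\frac{t_1c'\delta'}{h^2}=\big(\tfrac32+O(\eta)\big)cc'.$$
Hence $\det q_2\ge0$.

For $q_3$ we differentiate \eqref{ode}. Since $\Gamma=1-\frac p4+O(\eta)$ and $c\,\frac d{dt}\Gamma=-\frac12pc'+O(\eta)$, we obtain
$$\frac{p\,\delta''}\delta=4\Gamma^2-2\Gamma c'+2c\frac{d\Gamma}{dt}=4\Big(1-\frac p4\Big)^2-\Big(2+\frac p2\Big)c'+O(\eta)\ge\frac94-\frac54+O(\eta).$$
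It follows that $-hh''=\frac12\delta''+h'^2\ge\frac\delta{4p}$. The upper left entry of $q_3$ is at least $p^2/5$, and $|s|\le4\delta/c$. Thus
$$\det q_3\ge\frac\delta p\Big(\frac{p^2}{20}-16\,\delta\Big)\ge0 .$$

Finally, $p'\delta'\ge0$ implies $q_4\ge\frac14p^2-\delta\ge0$.
\end{proof}

By Proposition \ref{curv}, the metric has $\sec\ge0$ on the regular part. It is at least of class $C^2$ by Lemma \ref{smooth}, and so $\sec\ge0$ everywhere. This proves the existence statements in Theorem \ref{A}, for all $n\ge3$.

\section{Obstructions}

Now let $n\ge5$ and $d\ge3$, and let $g$ be any invariant orbifold metric on $\Orb_d$ of class $C^2$ with $\sec\ge0$. Both singular orbits are totally geodesic. For $Q$ this holds because, in a chart, it is the fixed point set of $\Z_d$. For $\RP^{n-1}$ it holds because there is no non-zero $\SO(n-1)$ equivariant map $S^2\R^{n-1}\to\R^{n-1}$.

Let $\gamma\colon[0,L]\to\Orb_d$ be a shortest geodesic from $Q$ to $\RP^{n-1}$. After moving it by an element of $G$, we can assume that the isotropy groups along $\gamma$ are $K_-$, $H$ and $K_+$. We write $X^*$ for the action field of $X\in\mathfrak{so}(n)$, restricted to $\gamma$. Since $K_-$ acts irreducibly on $\fm$, we can scale $g$ such that the vectors $E_i^*(0),F_i^*(0)$ are orthonormal.

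\begin{lemma}[cf.\ \cite{GVWZ}]\label{parallel}
The metric has the form \eqref{metric}, with $\delta(0)=0$ and $\delta(L)=1$. Moreover $c=at+O(t^2)$ and $c'\to a$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $W_t\subset T_{\gamma(t)}\Orb_d$ be the orthogonal complement of the fixed space of $\SO(n-2)$. These spaces are parallel along $\gamma$, they contain $X^*(t)$ for all $X\in\fm$, and $W_0=T_{\gamma(0)}Q$.

Let $V$ be the parallel field with $V(L)=E_i^*(L)$. It is tangent to the singular orbits at both ends. Since $\gamma$ is minimizing and $\sec\ge0$, the second variation formula gives $\langle R(V,\gamma')\gamma',V\rangle=0$, and hence $R(V,\gamma')\gamma'=0$. Thus $V$ is a Jacobi field.

Choose $X\in\fm$ with $X^*(0)=V(0)$. The derivative $(X^*)'(0)$ lies in $W_0$, so it vanishes because $Q$ is totally geodesic. Hence $X^*=V$. Evaluating at $L$ shows that $X-E_i$ is a linear combination of the $F_j$. The shape operators of the principal orbits are symmetric, and so
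$$\langle X^*,F_j^*\rangle'=2\langle (X^*)',F_j^*\rangle=0 .$$
As $F_j^*(L)=0$, these inner products vanish identically. At $t=0$ this gives $X=E_i$. Thus $E_i^*$ is a parallel unit field orthogonal to all $F_j^*$, and invariance under $\SO(n-2)$ implies \eqref{metric}.

Finally, $Z^*(t)=tU(t)$ in the chart, where $U$ is of class $C^1$ and $|U(0)|=a$. This gives the statements about $c$.
\end{proof}

We apply Proposition \ref{curv} to the plane spanned by $E_3+F_4$ and $E_4+F_3$. Only the term $q_1(1,-1)$ is non-zero, and \eqref{q1} gives
\begin{equation}\label{gronwall}
|\delta'|\le2|\delta|/c .
\end{equation}
If $\delta$ had a zero in $(0,L)$, it would vanish identically by Gronwall's inequality, contradicting $\delta(L)=1$. Thus $\delta>0$, and $(\log\delta)'\le2/c=d/t+O(1)$. Integrating from $t$ to a fixed small time, we find a constant $\mu>0$ such that
\begin{equation}\label{lower}
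\delta(t)\ge\mu\,t^d\qquad\text{for small }t>0 .
\end{equation}

\emph{Proof of non-existence in Theorem \ref{A}(b).} Let $d$ be odd and assume that $g$ is of class $C^d$. We extend $\gamma$ to small negative $t$ in the chart. The flow of $Z$ at time $\vartheta=d\pi/2$ rotates the normal plane of $Q$ by $\pi$, and hence maps $\gamma(t)$ to $\gamma(-t)$. Since $d$ is odd, it also interchanges $E_3$ and $F_3$ up to sign. Therefore
$$|F_3^*(-t)|^2=|E_3^*(t)|^2=1\qquad\text{for }t\ge0 .$$
The function $1-|F_3^*(t)|^2$ is of class $C^d$. It vanishes for $t\le0$ and equals $\delta$ for $t\ge0$. Hence $\delta=o(t^d)$, which contradicts \eqref{lower}. \qed

\smallskip

\emph{Proof of Theorem \ref{A}(c).} Let $d=3$. The plane spanned by $F_3$ and $Z$ shows that $q_4\ge0$. For small $t$ we have $c'>0$, and \eqref{gronwall} gives $\frac14p'\delta'\le c'\delta$. Thus
$$0\le q_4\le\tfrac14p^2-\delta\big(1-c'-\tfrac12p-\tfrac14\delta\big).$$
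The expression in parentheses tends to $\frac13$ as $t\to0$. Hence $\delta=O(t^4)$, which again contradicts \eqref{lower}. \qed

\begin{remark}
The last argument explains the threshold $d=4$, and also why $\Orb_d$ behaves differently from $M_d$. The term $\frac14p^2$ in $q_4$ absorbs $\delta$ precisely when $\delta=O(t^4)$, and \eqref{lower} allows this only for $d\ge4$. On $M_d$ there is an additional circle direction. The second family of planes in \cite{GVWZ} uses it to cancel the term $\frac14p^2$.
\end{remark}

\section{Proof of Theorem B}

The map $\pi\colon M_d\to\CP^{n-1}$, $\pi(z_0,z)=[z]$, is $\SO(n)$ equivariant and constant on the orbits of the locally free action of $\SO(2)$. Where $z_0\ne0$ it is a submersion. Near $z_0=0$, write $z=\lambda\,(v(x)+y\bar v(x))$ with $\lambda\in\C^*$, in the notation of Section 1. The equation of $M_d$ becomes $z_0^d=-4\lambda^2y$. For a local branch of the root, the function
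$$w=z_0\,(-4\lambda^2)^{-1/d}$$
satisfies $w^d=y$ and is locally constant along the circle orbits. Thus $\pi$ lifts locally to the submersion $(x,w)$ onto an orbifold chart of $\Orb_d$, and the fibers of this lift are pieces of circle orbits.

Let $g$ be the metric constructed in Section 3. Then $\pi^*g$ is an invariant tensor on $M_d$ of class $C^2$, whose kernel is spanned by the action field $\xi$ of $\SO(2)$. Choose a smooth $\SO(2)\times\SO(n)$ invariant $1$-form $\nu$ with $\nu(\xi)=1$, and set
$$g_\tau=\pi^*g+\tau^2\nu^2,\qquad 0<\tau\le1 .$$
Since $g_\tau\le g_1$, the diameters of these metrics are uniformly bounded.

Locally $M_d$ is the product of an open set in a chart of $\Orb_d$ and an interval with coordinate $\rho$. Here $\xi=\partial_\rho$ and $\nu=d\rho+\nu_0$, with $\nu_0$ a $1$-form on the chart. In the coordinate $\hat\rho=\tau\rho$ we have
$$g_\tau=g+(d\hat\rho+\tau\nu_0)^2 .$$
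The coefficients do not depend on $\hat\rho$, and they differ from those of the product metric $g+d\hat\rho^2$ by $O(\tau)$ in the $C^2$ norm. The product metric is non-negatively curved. Covering $M_d$ by finitely many such sets, we find a constant $C_0$ with
$$-C_0\tau\le\sec(g_\tau)\le\max\sec(g)+C_0\tau .$$

For each $\tau$ we now approximate $g_\tau$ in the $C^2$ topology by a smooth metric, and average it over $\SO(2)\times\SO(n)$. Averaging is continuous in the $C^2$ topology and fixes $g_\tau$, so the curvature and the diameter change arbitrarily little. Rescaling by a constant independent of $\tau$ gives the metrics in Theorem \ref{B}. The Kervaire spheres are obtained for $n$ odd and $d=5$. \qed

\end{document}
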